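# The expressive power of Bayesian open games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly what a finite Bayesian open game can do. A relation between contexts and plays is the equilibrium behaviour of such a game if and only if it is closed and semialgebraic and its projection to contexts has a section in the stable homotopy category. Three agents always suffice, and the condition is decidable. We then admit components that need not maximise or obey Bayes' rule, and determine when the existence of equilibria survives composition. A class of components with closed behaviours generates only games with equilibria if and only if a single Morava K-theory detects all of them. There is no largest such class, and the maximal ones correspond exactly to the Morava K-theories.

## 1 Introduction

Compositional game theory [13] builds a game by wiring together open components. Bolt, Hedges and Zahn [3] extended it to chance, mixed strategies and private information, and showed how to express games in Bayesian form and a class of extensive forms. Those results concern closed games. They leave two basic questions about the components themselves.

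1. Which components can be built? Given a specification of how a component should respond to its environment, is there a finite system of Bayesian agents whose equilibria are exactly the specified responses?
2. Which components can be added? As the conclusion of [3] points out, the framework has room for agents who do not maximise or do not update correctly. With which such agents does every game still have an equilibrium?

The first question arises whenever one designs a committee, a market or a protocol for use in a larger system that is not known in advance. The second asks how far Nash's existence theorem extends in a compositional theory.

In this paper we answer both questions for components with finite interfaces. The *behaviour* of a component is the set of pairs consisting of a context and an equilibrium play in that context. Contexts form a polytope $C$, so a behaviour $E$ comes with a projection $E/\partial E\to C/\partial C$ to a sphere, where $\partial E$ is the part of $E$ over the boundary of $C$.

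Our answer to the first question is that $E$ can be built if and only if it is closed and semialgebraic and this projection has a right inverse after sufficiently many suspensions (Theorem 4.2.1). An algorithm decides whether this holds and, if so, finds the game (Theorem 4.3.1).

Our answer to the second is that a class of closed behaviours guarantees equilibria if and only if there is one Morava K-theory in which all their projections are nonzero (Theorem 5.2.3). Different theories give incomparable classes (Theorem 5.3.1). In particular, two agents can each be safe to use any number of times among Bayesian agents, and yet destroy existence when they meet.

The closest earlier work is in classical game theory. Following Datta's universality theorem [9], Levy [19] and Vigeral and Viossat [26] showed that every nonempty compact semialgebraic set is a projection of a set of Nash equilibria. This corresponds to the case where $C$ is a point. With parameters, Levy realised continuous semialgebraic functions and convex-valued correspondences [19], and fixed-point correspondences of semialgebraic maps [20]. Necessary conditions come from Browder's theorem [4], the Kohlberg–Mertens structure theorem [18], and the spanning property of Simon, Spież and Toruńczyk [24]. We know of no earlier intrinsic condition that is both necessary and sufficient. Ours also settles the classical problem (Corollary 4.2.3).

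For the second question, sufficient conditions are given by Eilenberg and Montgomery [12], by Hedges [15] for selection functions, and by [24]. The class singled out in [24] turns out to be one of our maximal classes.

### 1.1 Technical introduction

Equilibria are fixed points, and the fixed points of a family of maps carry a stable transfer, as Dold showed [11]. This is the source of our necessary condition. For the converse we turn a stable section into an equation of degree one on a sphere, and then take a cone to obtain a Brouwer problem.

The Brouwer problem is solved by three agents who simulate an arithmetic circuit. The gadgets are of a familiar kind [6, 8, 19, 26], but open games add a difficulty. The agents are not told the context, and the specification may depend on what the context would do after moves that are never made. We use *probes*: moves that would test the context, and whose availability forces another agent's mixed strategy to equal the quantity tested. No probe is used in equilibrium, so the measurement does not disturb the play.

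The same construction builds hostile environments. It shows that a list of components can be wired into a game without equilibria exactly when the smash product of their projections is stably null. The nilpotence and periodicity theorems [10, 17] then give the classification. Essential projections have been used to define equilibrium refinements, in homology by Mertens [21] and in stable homotopy by Govindan and Wilson [14]. Here they measure existence instead.

## 2 Behaviours of open games

We begin by describing the finite part of [3] in coordinates. All sets on wires are finite and nonempty, and $\Delta(V)$ is the simplex of distributions on $V$.

### 2.1 Lenses and contexts as polytopes

A *lens* $(X,S)\to(Y,R)$ is a triple $[A,v,u]$, with stochastic maps $v:X\to A\times Y$ and $u:A\times R\to S$, taken up to sliding stochastic maps along $A$. Its *table* is
$$l(y,s\mid x,r)=\sum_a v(a,y\mid x)\,u(s\mid a,r).$$
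The following is the usual identification of lenses with combs (cf. [16]).

**Lemma 2.1.1.** *Taking tables identifies lenses with the polytope $L$ of stochastic matrices $l(y,s\mid x,r)$ whose marginal $l(y\mid x)$ does not depend on $r$.*

*Proof.* Sliding preserves the table. Given $l\in L$, put $A_l=\{(x,y):l(y\mid x)>0\}$. Let $v_l$ draw $y$ from $l(\cdot\mid x)$ and remember $(x,y)$, and let $u_l(s\mid x,y,r)=l(y,s\mid x,r)/l(y\mid x)$. This lens has table $l$. If $[A,v,u]$ also has table $l$, the two are related by sliding the map $A_l\to A$ with entries $v(a,y\mid x)/l(y\mid x)$. ∎

By [3, §3.12], a *context* for the type $(X,S)\to(Y,R)$ is a lens $(1,R)\to(X,Y)$. Contexts therefore form the polytope $C$ of stochastic matrices $c(x,r\mid y)$ whose $X$-marginal does not depend on $y$.

**Example 2.1.2 (Decisions).** For the type $(1,1)\to(Y,\{0,1\})$ we have $C=[0,1]^Y$ and $L=\Delta(Y)$. A context assigns an expected payoff to each action, and a lens is a mixed action. We call this a *decision among $|Y|$ actions*.

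### 2.2 Diagrams and their behaviours

An open game has a set of strategy profiles, each of which plays a lens, and a best-response relation for each context. A profile is an *equilibrium* in $c$ if it is a best response to itself there.

**Definition 2.2.1 (Behaviour).** The *behaviour* of an open game is the set of $(c,l)\in C\times L$ such that some equilibrium in $c$ plays $l$.

This is essentially the selection-relation view of [7]. Every $E\subseteq C\times L$ is the behaviour of an *atom*, whose strategies are the lenses and whose best responses in $c$ are the elements of $E(c)=\{l:(c,l)\in E\}$. A *diagram* is a finite composite of atoms under $\circ$ and $\otimes$. It is *closed* if its type is $(1,1)\to(1,1)$.

**Definition 2.2.2 (Finite Bayesian open game).** A *finite Bayesian open game* is a diagram whose atoms are of the following two kinds.

1. A fixed lens $l_0$, with behaviour $C\times\{l_0\}$.
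2. A *Bayesian agent* $(X,1)\to(Y,R)$ with a utility $U:R\to\mathbb R$. Here $E(c)$ is the set of $l$ maximising $\sum_{x,y,r}l(y\mid x)\,c(x,r\mid y)\,U(r)$.

A relation is *realisable* if it is the behaviour of such a game.

A fixed lens is a composite of a computation and a counit of [3]. The second kind of atom is the agent of [3, §4.4] composed with $U$, since maximising this sum is the same as maximising posterior expected utility after each observation of positive probability.

A profile of a composite is an equilibrium exactly when each part is an equilibrium in its local context. Suppose $\mathcal G:(X,S)\to(Y,R)$ plays $l$ and $\mathcal H:(Y,R)\to(Z,T)$ plays $l'$. Then $\mathcal H\circ\mathcal G$ plays $\sum_{y,r}l(y,s\mid x,r)\,l'(z,r\mid y,t)$, and the local contexts are
$$c_{\mathcal G}(x,r\mid y)=\sum_{z,t}c(x,t\mid z)\,l'(z,r\mid y,t),\qquad c_{\mathcal H}(y,t\mid z)=\sum_x l(y\mid x)\,c(x,t\mid z).$$
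A tensor plays the product of the two tables. The local context of its left factor is $\sum_{x',y',r'}c(xx',rr'\mid yy')\,l'(y'\mid x')$, and the right factor is symmetric. Thus the behaviour of a composite depends only on the behaviours of its parts. Induction on diagrams also gives the following.

**Lemma 2.2.3.** *Let a diagram have atoms $E_i\subseteq C_i\times L_i$, listed with repetitions. There are maps $\gamma_i:C\times\prod_jL_j\to C_i$ and $\pi:\prod_jL_j\to L$, affine in each argument, with $\gamma_i$ independent of $l_i$, such that a profile $l=(l_i)$ plays $\pi(l)$, and is an equilibrium in $c$ if and only if $(\gamma_i(c,l),l_i)\in E_i$ for all $i$.* ∎

## 3 Fixed points and stable sections

This section contains the topology. Throughout, $P$ and $Q$ are polytopes and $m=\dim P$.

### 3.1 Tame relations

A relation $E\subseteq P\times Q$ is *tame* if it is closed and semialgebraic. Semialgebraic maps are always understood to be continuous. We use the following standard facts [2].

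- Compact semialgebraic sets can be triangulated compatibly with finitely many semialgebraic subsets. By simplicial approximation, a map between such sets can be approximated by a homotopic semialgebraic map.
- A semialgebraic function on a closed semialgebraic subset extends to the ambient space.
- Distances to semialgebraic sets are semialgebraic. So is the nearest-point retraction $\Pi_D$ onto a compact convex semialgebraic set $D$.
- An open semialgebraic set is a finite union of finite intersections of sets $\{\pi>0\}$, with $\pi$ polynomial (the *finiteness theorem*).

A quotient $T/A$ of compact semialgebraic sets is again one, namely the image of $t\mapsto(\delta(t),\delta(t)t)$ with $\delta=\operatorname{dist}(\cdot,A)$. As usual, $T/\emptyset$ is $T$ with a disjoint basepoint.

Write $\partial P$ for the relative boundary of $P$, and $\partial E=E\cap(\partial P\times Q)$. Projection gives a pointed map
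$$p_E:E/\partial E\longrightarrow P/\partial P\cong S^m .$$

**Definition 3.1.1 (Stable section).** A *stable section* of a tame relation $E$ is a map $s:S^{m+N}\to(E/\partial E)\wedge S^N$, for some $N\ge1$, such that $(p_E\wedge1)\circ s$ has degree one.

Equivalently, $E$ has a stable section when the map of stable homotopy groups $\pi^s_m(E/\partial E)\to\pi^s_m(S^m)=\mathbb Z$ is onto.

### 3.2 Fixed-point relations

**Definition 3.2.1.** A *fixed-point relation* from $P$ to $Q$ is a set
$$\{(a,\lambda(a,x)):f(a,x)=x\},$$
where $D$ is a nonempty compact convex semialgebraic set and $f:P\times D\to D$ and $\lambda:P\times D\to Q$ are semialgebraic.

Fixed-point relations are tame. The next lemma shows that they can be enlarged at will, and puts them in a normal form.

**Lemma 3.2.2.** *Suppose a tame relation $E$ contains a fixed-point relation. Then there are a finite set $V$, points $q_v\in Q$ and a semialgebraic $g:P\times\Delta(V)\to\Delta(V)$ such that*
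$$E=\Big\{\Big(a,\sum_v\mu_vq_v\Big):g(a,\mu)=\mu\Big\}.$$

*Proof.* Precomposing $f$ and $\lambda$ with $\Pi_D$, we may take $D$ to be a cube. Put $\theta(a,q)=\min(1,\operatorname{dist}((a,q),E))$, and define a family of self-maps of the polytope $Q\times D$ by
$$h_a(q,x)=(1-\theta(a,q))\,(q,x)+\theta(a,q)\,(\lambda(a,x),f(a,x)).$$
A point is fixed exactly when $\theta(a,q)=0$ or $(q,x)=(\lambda(a,x),f(a,x))$. The second case implies $(a,q)\in E$. So the fixed set of $h_a$ is $E(a)\times D$.

Let $V$ be the vertex set of $Q\times D$, let $q_v$ be the first coordinate of $v$, and let $\beta:\Delta(V)\to Q\times D$ be the barycentre map. Triangulating $Q\times D$ without new vertices gives a piecewise linear $\alpha$ with $\beta\alpha=\mathrm{id}$. Put $g(a,\cdot)=\alpha h_a\beta$. Then $\beta$ maps the fixed points of $g(a,\cdot)$ bijectively onto those of $h_a$. ∎

Our supply of fixed-point relations comes from equations on spheres. Here $S^k$ is the unit sphere of $\mathbb R^{k+1}$, with $k\ge1$.

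**Lemma 3.2.3.** *Let $G:P\times S^k\to S^k$ and $e:P\to S^k$ be semialgebraic, with each $G(a,\cdot)$ of degree one. Let $Z=\{(a,w):G(a,w)=e(a)\}$, and let $\lambda:Z\to Q$ be semialgebraic. Then $\{(a,\lambda(a,w)):(a,w)\in Z\}$ is a fixed-point relation.*

*Proof.* Since $P$ is contractible, Hopf's degree theorem gives a homotopy $G_t$, for $1\le t\le2$, from $G_1=G$ to $G_2(a,w)=w$. We may make it semialgebraic: approximate it by a polynomial, correct the two ends by a term affine in $t$, and normalise.

Let $D$ be the ball of radius $2$ in $\mathbb R^{k+1}$. For $w\in S^k$ and $0\le t\le 2$ put
$$H(a,tw)=t\,G_{\max(t,1)}(a,w)-\tfrac12e(a).$$
Comparing norms, the zeros of $H$ are exactly the points $(a,w/2)$ with $(a,w)\in Z$.

Let $f(a,x)=\Pi_D(x-H(a,x))$. At a fixed point, either $H=0$, or $|x|=2$ and $H$ is a negative multiple of $x$. The second case is impossible, because $\langle H(a,x),x\rangle\ge3$ when $|x|=2$. So the fixed points of $f$ are the zeros of $H$. Finally, extend $(a,w/2)\mapsto\lambda(a,w)$ to $P\times D$ and compose with $\Pi_Q$. ∎

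### 3.3 The topological criterion

**Theorem 3.3.1.** *A tame relation is a fixed-point relation if and only if it has a stable section.*

*Proof.* Let $E$ be given by $f$ and $\lambda$, with $D\subseteq\mathbb R^N$ and $N\ge1$. We construct Dold's transfer. Choose a cube $B$ containing the $1$-neighbourhood of $D$, and put $F(a,x)=x-f(a,\Pi_Dx)$ on $P\times B$. The zero set $Z$ of $F$ is the fixed set of $f$, and $|F|\ge1$ on $P\times\partial B$.

Triangulate $P\times B$ so that $Z$ is a full subcomplex and $\partial P\times B$ is a subcomplex. The open star $W$ of $Z$ has a deformation retraction $\rho_t$ onto $Z$ that preserves $\partial P\times B$. Choose $0<\delta<1$ with $\{|F|\le\delta\}\subseteq W$, and model $S^N$ as $\mathbb R^N/\{|y|\ge\delta\}$. Write $\hat\lambda(a,x)=(a,\lambda(a,x))$, and define
$$s:(P\times B)/\partial(P\times B)\to(E/\partial E)\wedge S^N,\qquad s[a,x]=[\hat\lambda\rho_1(a,x)]\wedge[F(a,x)]$$
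where $|F(a,x)|\le\delta$, sending all other points to the basepoint.

Undoing $\rho_t$ deforms $(p_E\wedge1)s$ to $[a,x]\mapsto[a]\wedge[F(a,x)]$. Deforming $f$ linearly to a constant $x_0\in D$ keeps $|F|\ge1$ on $P\times\partial B$, and gives $[a]\wedge[x-x_0]$. This map has degree one.

Conversely, suppose $E$ has a stable section. We first move the boundary out of the way. Place the origin in the relative interior of $P$, and let $E^+\subseteq2P\times Q$ be the pullback of $E$ along the radial retraction $2P\to P$. This attaches a collar to $\partial E$. The retraction is a homotopy equivalence $E^+\to E$ and a homeomorphism $\partial E^+\to\partial E$. It therefore induces an equivalence of quotients, compatibly with the projections, and $E^+$ has a stable section $s$. We may take $s$ to be semialgebraic.

Put $I=[-1,1]$ and $k=m+N$. Identify $(2P\times I^N)/\partial(2P\times I^N)$ semialgebraically with $S^k$, so that $h=(p_{E^+}\wedge1)s:S^k\to S^k$ has degree one. Apply Lemma 3.2.3 with $G(a,w)=h(w)$ and $e(a)=[a,0]$, for $a\in P$.

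Since $P$ lies in the interior of $2P$, the point $e(a)$ is never the basepoint. So whenever $h(w)=e(a)$, we have $s(w)=[(a,q),0]$ for a unique $q$, and $(a,q)\in E$. This $q=\lambda(a,w)$ is semialgebraic, because the quotient map is a semialgebraic homeomorphism away from the basepoint. Thus $E$ contains a fixed-point relation, and Lemma 3.2.2 shows that it is one. ∎

We also need a counterpart for the opposite extreme, where the projection is null.

**Lemma 3.3.2.** *If $E$ is tame and $p_E$ is stably null, there is a fixed-point relation $W$ from $Q$ to $P$ such that $(q,a)\in W$ implies $(a,q)\notin E$.*

*Proof.* Choose $N\ge1$ such that $p_E\wedge1_{S^N}$ is null-homotopic. Identify $(P\times I^N)/\partial(P\times I^N)$ semialgebraically with $S^k$, with basepoint $*$. Let
$$A=\{(q,[a,y]):(a,q)\in E,\ y\in I^N\}\cup(Q\times\{*\})\subseteq Q\times S^k.$$
The projection $A\to S^k$ factors through $A/(Q\times\{*\})=(E/\partial E)\wedge S^N$ as $p_E\wedge1$, so it is null-homotopic. By homotopy extension, the projection $Q\times S^k\to S^k$ is homotopic to a map sending $A$ to $*$.

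Let $G$ be a close semialgebraic approximation to this map. Each $G(q,\cdot)$ has degree one, and $G$ omits the antipode $-*$ on $A$. Hence $G(q,w)=-*$ implies that $w=[a,y]$ for a unique $(a,y)$, and that $(a,q)\notin E$. Apply Lemma 3.2.3, with $P$ and $Q$ exchanged, to $e=-*$ and $\lambda(q,w)=a$. ∎

## 4 Synthesising open games

We now turn fixed-point relations into games. We first build a game in normal form, and then wire it to an interface.

### 4.1 Three players who find a fixed point

Write $\operatorname{clip}(t)=\max(0,\min(1,t))$. A *program* with inputs $z_1,\dots,z_d\in[0,1]$ is a list of assignments
$$z_k:=\operatorname{clip}\pi_k(z_1,\dots,z_{k-1})\qquad(d<k\le M),$$
where each $\pi_k$ is a real polynomial of degree at most two.

**Lemma 4.1.1.** *Let $T\subseteq[0,1]^d$ be compact and semialgebraic, and let $O\subseteq T$ be relatively open and semialgebraic. There is a program whose last variable is positive on $O$ and zero on $T\setminus O$.*

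*Proof.* Apply the finiteness theorem to $\mathbb R^d\setminus(T\setminus O)$. Monomials are computed by successive products. One more assignment computes $\operatorname{clip}\pi$ for any polynomial $\pi$, and this is positive exactly where $\pi$ is. Use products for intersections and clipped sums for unions. ∎

**Lemma 4.1.2.** *Let $P\subseteq[0,1]^J$, and let $g:P\times\Delta(V)\to\Delta(V)$ be semialgebraic. There is a family $\Gamma(a)$, $a\in P$, of finite three-player games with the following properties.*

1. *An action of player 1 includes an element $v\in V$. Actions of players 2 and 3 include bits $t_j^+$ and $t_j^-$ respectively, for $j\in J$.*
2. *The parameter enters only through a summand $\frac13\sum_jt_j^+a_j$ in the payoff of player 2, and a summand $-\frac13\sum_jt_j^-a_j$ in that of player 3.*
3. *In every equilibrium, all the $t_j^\pm$ are zero with probability one. The distributions of $v$ that occur in equilibria are exactly the fixed points of $g(a,\cdot)$.*

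*Proof.* Take program inputs $b_j=(1+a_j)/3$ and $\mu_v$, for $a\in P$ and $\mu\in\Delta(V)$. Lemma 4.1.1, applied twice for each $v$, gives a program with variables $z_{v+}$ and $z_{v-}$ such that
$$\operatorname{sign}(z_{v+}-z_{v-})=\operatorname{sign}(g_v(a,\mu)-\mu_v).$$

An action of each player is a vector of bits, together with $v$ in the case of player 1. We use the same symbol for a bit and for its probability of being $1$, and write $\mu_v$ for the probability of $v$. The input variables $z_1,\dots,z_d$ are other names for the $b_j$ and $\mu_v$. Let $\tilde\pi_k$ be $\pi_k$ with each quadratic monomial $z_iz_j$ replaced by $z_iz'_j$. A player's payoff is the sum, over her rows of the following table, of the coordinate times its gain.

| Coordinate | Owner | Gain |
|---|---|---|
| $b_j$ | 1 | $t_j^+-t_j^-$ |
| $t_j^+$ | 2 | $(1+a_j)/3-b_j-t_j^-$ |
| $t_j^-$ | 3 | $b_j-(1+a_j)/3-t_j^+$ |
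| $z_k$, for $d<k\le M$ | 1 | $w_k-\frac12$ |
| $w_k$, for $d<k\le M$ | 2 | $\tilde\pi_k-z_k$ |
| $z'_k$, for $1\le k\le M$ | 3 | $w'_k-\frac12$ |
| $w'_k$, for $1\le k\le M$ | 2 | $z_k-z'_k$ |
| $\mu_v$ | 1 | $z'_{v+}-z'_{v-}$ |

Properties 1 and 2 are clear. No gain involves its owner's coordinates, and each monomial has at most one factor from each player. So the table describes the mixed extension of a finite game. A profile is an equilibrium exactly when bits with positive gain equal $1$, bits with negative gain equal $0$, and $\mu$ is supported on elements of maximal gain.

Consider an equilibrium. The gains of $t_j^+$ and $t_j^-$ sum to $-t_j^+-t_j^-$, so these two bits cannot both be positive. If only $t_j^+$ is positive, then $b_j=1$ and the gain of $t_j^+$ is negative, a contradiction. If only $t_j^-$ is positive, then $b_j=0$ and the gain of $t_j^-$ is negative. So both vanish. Both gains are then at most zero, which forces $b_j=(1+a_j)/3$.

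Next consider a pair of bits $z,w$ with gains $w-\frac12$ and $\pi-z$. If $z<\operatorname{clip}\pi$, then $w=1$ and so $z=1$, which is absurd. The case $z>\operatorname{clip}\pi$ is symmetric. Hence $z=\operatorname{clip}\pi$. It follows that $z'_k=z_k$ for all $k$, and then that the $z_k$ are the values of the program.

The gain of $v$ therefore has the sign of $g_v(a,\mu)-\mu_v$. If $g(a,\mu)\ne\mu$, then some element in the support of $\mu$ has negative gain and another element has positive gain. This is impossible, so $\mu$ is a fixed point.

Conversely, given a fixed point $\mu$, set $t_j^\pm=0$ and $b_j=(1+a_j)/3$, and give $z_k=z'_k$ their program values. Set $w'_k=\frac12$. Set $w_k$ to $0$, $\frac12$ or $1$ according as $\pi_k$ is below, in or above $[0,1]$. All the equilibrium conditions hold. ∎

### 4.2 The synthesis theorem

**Theorem 4.2.1 (Synthesis).** *For any finite type $(X,S)\to(Y,R)$ and any $E\subseteq C\times L$, the following are equivalent.*

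1. *$E$ is realisable.*
2. *$E$ is tame and has a stable section.*
3. *$E$ is the behaviour of a finite Bayesian open game with three agents, who move simultaneously and observe nothing.*

*Proof.* Clearly 3 implies 1. Assume 1, and use Lemma 2.2.3. Agent $i$ maximises a linear function $\langle\xi_i(c,l),\cdot\rangle$ on $L_i$, where $\xi_i$ is polynomial. So her equilibrium condition is $l_i=\Pi_{L_i}(l_i+\xi_i(c,l))$. These equations, with $\lambda=\pi$, exhibit $E$ as a fixed-point relation. Theorem 3.3.1 gives 2.

Assume 2. By Theorem 3.3.1 and Lemma 3.2.2, there are lenses $l_v$ and a map $g$ with
$$E=\Big\{\Big(c,\sum_v\mu_vl_v\Big):g(c,\mu)=\mu\Big\}.$$
Take $\Gamma$ from Lemma 4.1.2, with $P=C$, $J=X\times Y\times R$ and $a_{(x,y,r)}=c(x,r\mid y)$. Our game is
$$\Lambda\circ(\mathcal A_1\otimes\mathcal A_2\otimes\mathcal A_3\otimes\mathrm{id}_{(X,S)}).$$
The agent $\mathcal A_i$ chooses an action of player $i$ in $\Gamma$, and receives a payoff from a finite set of reals. The fixed lens $\Lambda$ reads the three actions and draws $(j,\pm)$ uniformly from $J\times\{+,-\}$. It then proceeds as follows.

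- If $t_j^\pm=0$, it runs $l_v$ on the outer interface.
- If $t_j^\pm=1$ and $j=(x,y,r)$, it runs *probe $j$*. It outputs $y$ whatever the input, and passes back a fixed element of $S$. It sets $\chi=1$ if the input was $x$ and the returned outcome was $r$, and $\chi=0$ otherwise.

The lens pays the agents as in $\Gamma$, with one change. Each product $t_j^\pm a_j$ is replaced by $2|J|\chi$ if $(j,\pm)$ was drawn and its probe was run, and by $0$ otherwise. By property 2 of Lemma 4.1.2, this removes all reference to $c$.

When probe $j$ is run, $\chi$ has expectation $a_j$. So in context $c$ every pure profile has the same expected payoffs as in $\Gamma(c)$, and the equilibria are those of $\Gamma(c)$. By property 3 they run no probe, and the lenses they play are exactly the $\sum_v\mu_vl_v$ with $g(c,\mu)=\mu$. ∎

**Proposition 4.2.2.** *Two agents do not suffice in Theorem 4.2.1, even if they may observe and move in sequence.*

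*Proof.* Fix a context. By Lemma 2.2.3, two agents have bi-affine payoffs on $L_1\times L_2$. Their equilibrium set is the union, over faces $F_1\subseteq L_1$ and $F_2\subseteq L_2$, of the sets
$$\{l_1\in F_1:\text{all of }F_2\text{ is optimal against }l_1\}\times\{l_2\in F_2:\text{all of }F_1\text{ is optimal against }l_2\}.$$
Each is a product of polytopes. On it the bi-affine map $\pi$ is either constant or has a line segment in its image. So $E(c)$ is finite or contains a segment. But if $O\subseteq L$ is a round circle, then $C\times O$ has a constant section and is realisable. ∎

**Corollary 4.2.3.** *Let $P$ and $Q$ be polytopes. A relation $E\subseteq P\times Q$ has the form*
$$\{(a,\lambda(\sigma)):\sigma\text{ is a Nash equilibrium of }\Gamma(a)\},$$
*for a finite game $\Gamma(a)$ with payoffs affine in $a$ and an affine map $\lambda$, if and only if it is tame and has a stable section. Three players suffice.*

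*Proof.* Necessity follows as in Theorem 4.2.1. For sufficiency, embed $P$ affinely in a cube and combine Theorem 3.3.1 with Lemmas 3.2.2 and 4.1.2. ∎

**Corollary 4.2.4.** *A tame behaviour is realisable if every $E(c)$ has the integral cohomology of a point.*

*Proof.* By the Vietoris–Begle theorem, $E\to C$ and $\partial E\to\partial C$ are cohomology isomorphisms. So $p_E$ is a stable equivalence. ∎

For example, any agent with a tame behaviour and nonempty contractible choice sets can be replaced, in every diagram, by three Bayesian agents. This holds however she forms beliefs or evaluates risk.

### 4.3 Deciding realisability

**Theorem 4.3.1.** *There is an algorithm that takes a relation $E\subseteq C\times L$, described by polynomial inequalities with rational coefficients, and decides whether it is realisable. If it is, the algorithm returns a realising game with real algebraic data.*

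*Proof.* Closedness is decidable by Tarski's theorem, so assume $E$ is tame. Put $m=\dim C$ and $M=(C\times L)/((\partial C\times L)\cup E)$. Since $L$ is contractible, $M$ is a cofibre of $p_E$. This gives an exact sequence
$$\pi^s_m(E/\partial E)\to\mathbb Z\to\pi_m^s(M)\to\pi^s_{m-1}(E/\partial E)\to0.$$
The first map is onto exactly when the third is an isomorphism. A surjection between isomorphic finitely generated abelian groups is injective. So $E$ has a stable section exactly when $\pi_m^s(M)$ and $\pi^s_{m-1}(E/\partial E)$ are abstractly isomorphic.

Triangulation of semialgebraic sets is effective [1]. Brown's algorithm [5] computes the homotopy groups of a finite simply connected complex. Applied after enough suspensions, it computes both groups.

If the answer is positive, enumerate the possible sizes of the finite sets in part 3 of Theorem 4.2.1. For each choice, the existence of utilities and a table $\Lambda$ giving behaviour $E$ is a first-order sentence over the reals. One of these sentences is true, and quantifier elimination provides an algebraic witness. ∎

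### 4.4 When homology is enough

Say that a tame $E$ *spans integrally* if $H_m(E,\partial E;\mathbb Z)\to H_m(C,\partial C;\mathbb Z)$ is onto. This is the integral form of the spanning property of [24]. For $m=1$ it is the conclusion of Browder's theorem, that some component of $E$ meets both ends of $C$.

**Theorem 4.4.1.** *Every realisable behaviour spans integrally. The converse holds for tame behaviours when $\dim C\le3$. It fails for decisions among any number $m\ge4$ of actions.*

*Proof.* The first claim follows by applying homology to a stable section.

A homology class of degree at most three is represented by a closed oriented manifold [25], and oriented manifolds of these dimensions are stably parallelisable. By the Pontryagin–Thom construction, $\pi_m^s(E/\partial E)\to H_m(E,\partial E)$ is therefore onto for $m\le3$. This gives the second claim.

For a decision among four actions, identify $C$ semialgebraically with the unit ball of $\mathbb C^2$. Choose a semialgebraic copy of $\mathbb{CP}^1\cong S^2$ in the tetrahedron $L$, and let
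$$E_{\mathrm{Hopf}}=\{(z,\ell)\in C\times\mathbb{CP}^1:z\in\ell\}.$$
This is the disc bundle of the tautological line bundle, so $E_{\mathrm{Hopf}}/\partial E_{\mathrm{Hopf}}\cong\mathbb{CP}^2$. The projection is a homeomorphism away from $z=0$, so it has degree $\pm1$ and the relation spans integrally.

A stable section $S^4\to\mathbb{CP}^2$ would be nonzero on $H^4(-;\mathbb F_2)$ and zero on $H^2(-;\mathbb F_2)$. This is impossible, since $Sq^2:H^2(\mathbb{CP}^2;\mathbb F_2)\to H^4(\mathbb{CP}^2;\mathbb F_2)$ is an isomorphism. For $m>4$, ignore the extra payoff coordinates. This suspends $p_E$, and both conclusions persist. ∎

**Example 4.4.2 (Roots).** For a decision among three actions, identify $C$ semialgebraically with $D^2\times[0,1]$ and $L$ with the unit disc $D^2\subseteq\mathbb C$. Let
$$E_n=\{((z,t),w):w^n=z\}.$$
Its projection has degree $n$, so neither $E_2$ nor $E_3$ is realisable. But $E_2\cup E_3$ is, since $2$ and $3$ generate $\mathbb Z$. Bayesian agents cannot be made to output a square root of $z$, nor a cube root, but they can be made to output one or the other.

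## 5 Existence of equilibria

We now admit arbitrary atoms, requiring only that their behaviours be closed.

### 5.1 Using each component once

**Proposition 5.1.1.** *Let $E_1,\dots,E_k$ be tame behaviours of any finite types. Consider the closed diagrams that contain each of these atoms once, and otherwise only fixed lenses and Bayesian agents. All of them have equilibria if and only if $p_{E_1}\wedge\dots\wedge p_{E_k}$ is not stably null.*

*Proof.* Put $E=\prod E_i$, $C=\prod C_i$ and $L=\prod L_i$. Then $p_E=p_{E_1}\wedge\dots\wedge p_{E_k}$.

Suppose $p_E$ is not stably null, and take such a diagram. Its other atoms have stable sections by Theorem 4.2.1. Smashing with a map that has a stable section cannot make a nonzero stable map null. So we may add these atoms to the list.

By Lemma 2.2.3, an equilibrium is a point $(c,l)\in E$ with $c=\gamma(l)$, for a certain continuous $\gamma:L\to C$. Suppose there is none. If $C$ is a point, then $E$ is empty and $p_E$ is null. Otherwise, by compactness we can move $\gamma$ slightly into the interior of $C$ while keeping $c\ne\gamma(l)$ on $E$. For $(c,l)\in E$, slide $c$ along the ray from $\gamma(l)$ through $c$ until it reaches $\partial C$. This homotopy is stationary on $\partial E$, so it is a null-homotopy of $p_E$. Either way we have a contradiction.

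Now suppose $p_E$ is stably null. By Lemmas 3.3.2 and 3.2.2, there are $c_v=(c_{1,v},\dots,c_{k,v})\in C$ and a semialgebraic $g:L\times\Delta(V)\to\Delta(V)$ such that
$$g(l,\mu)=\mu\quad\Longrightarrow\quad\Big(\sum_v\mu_vc_v,\ l\Big)\notin E.\tag{$*$}$$
Take $\Gamma$ from Lemma 4.1.2 with $P=L$. Here $J$ consists of the tuples $j=(i,x,r,y,s)$, and $a_j=l_i(y,s\mid x,r)$. Form the closed diagram
$$\Lambda_2\circ(\mathrm{id}_{(\Theta,\Theta')}\otimes E_1\otimes\dots\otimes E_k)\circ\Lambda_1\circ(\mathcal A_1\otimes\mathcal A_2\otimes\mathcal A_3).$$
The lens $\Lambda_1$ reads the agents' actions, draws $(j,\pm)$ uniformly, and supplies the inputs $x_i$. The wire $\Theta$ carries all this information to $\Lambda_2$. That lens reads the outputs $y_i$, supplies the outcomes $r_i$, and sends the $y_i$ back to $\Lambda_1$ along $\Theta'$. The inputs and outcomes are chosen as follows.

- If $t_j^\pm=0$, each atom $E_i$ is run, independently, in the context $c_{i,v}$.
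- If $t_j^\pm=1$ and $j=(i,x,r,y,s)$, atom $E_i$ is given $x$ and $r$, and the other atoms are given fixed values. Then $\chi=1$ if atom $E_i$ produces $y$ and $s$, and $\chi=0$ otherwise.

Finally, $\Lambda_1$ pays the agents as in the proof of Theorem 4.2.1.

When the atoms play $l$, the three agents face $\Gamma(l)$. So in an equilibrium no probe is run, and $g(l,\mu)=\mu$. The local context of atom $E_i$ is then $\sum_v\mu_vc_{i,v}$. By $(*)$, some atom is not in equilibrium. Hence the diagram has no equilibrium. ∎

### 5.2 Solvable classes

**Definition 5.2.1.** A class of closed behaviours is *solvable* if every closed diagram built from its members, fixed lenses and Bayesian agents has an equilibrium. Members may be used any number of times.

Let $\mathcal K$ be the set of *Morava K-theories*. It consists of rational homology $H\mathbb Q$ and the theories $K(p,n)$, for primes $p$ and $1\le n\le\infty$, where $K(p,\infty)=H\mathbb F_p$. We use the following facts [17, 23].

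- The coefficients of each $K\in\mathcal K$ form a graded field, of characteristic $p$ for $K(p,n)$. Each $K$ has a Künneth isomorphism, and its cohomology is dual to its homology. In particular, a smash product of maps is nonzero in $K$-homology exactly when every factor is.
- *Nilpotence* [17, Theorem 3]. If a map from a finite spectrum to a $p$-local spectrum vanishes in $H\mathbb Q$ and in $K(p,n)$ for all $1\le n\le\infty$, then some smash power of it is null.
- *Periodicity* ([22] and [17, Theorem 9]). For each $p$ and $1\le n<\infty$ there is a finite $p$-torsion spectrum $F$ with $K(p,n)_*F\ne0$ and $K(p,n')_*F=0$ for $n'<n$. It has a self-map $\nu:\Sigma^dF\to F$, with $d>0$, that is invertible in $K(p,n)$ and nilpotent in $K(p,n')$ for all finite $n'\ne n$.

Call a tame behaviour $E$ *$K$-essential* if $p_E$ is nonzero in reduced $K$-homology. This property passes to larger tame behaviours, since $p_E$ factors through their projections. Call a closed behaviour $K$-essential if every tame behaviour containing it is. Write $\mathfrak E_K$ for the class of closed $K$-essential behaviours of all finite types.

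Below, $\mathbb S$ is the sphere spectrum. After desuspending, each $p_E$ is a map from a finite spectrum to $\mathbb S$.

**Lemma 5.2.2.** *Consider a family of maps from finite spectra to $\mathbb S$. If each $K\in\mathcal K$ vanishes on some member, then some finite smash product of members, with repetitions allowed, is null.*

*Proof.* Choose a member $\varphi_0$ that vanishes in $H\mathbb Q$. It has finite order $d$, so it vanishes in $K(p,n)$ whenever $p\nmid d$.

For each prime $p\mid d$, choose a member $\varphi_p:T\to\mathbb S$ that vanishes in $H\mathbb F_p$. We claim it vanishes in $K(p,n)$ for all large $n$. The unit of $K(p,n)$ factors through the connective cover $k(p,n)$, and there is a cofibre sequence
$$\Sigma^{2p^n-2}k(p,n)\to k(p,n)\to H\mathbb F_p .$$
Once $2p^n-2>\dim T$, the map $k(p,n)^0(T)\to H^0(T;\mathbb F_p)$ is injective. So $\varphi_p$ pulls the unit back to zero, which proves the claim.

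Only finitely many theories remain, and we choose a member for each. The smash product $\psi$ of all the chosen members vanishes in every $K\in\mathcal K$, and $d\psi=0$. By nilpotence, some smash power of $\psi$ vanishes after localisation at each prime dividing $d$. That power is also killed by $d$, so it is null. ∎

**Theorem 5.2.3 (Existence).** *A class of closed behaviours is solvable if and only if it is contained in $\mathfrak E_K$ for some $K\in\mathcal K$.*

*Proof.* Take a closed diagram whose additional atoms $E_1,\dots,E_k$ lie in $\mathfrak E_K$. Write each $E_i$ as the intersection of a decreasing sequence of tame behaviours $E_i^{(n)}$, for instance by covering it with small boxes. These are $K$-essential. For each $n$, the smash product of their projections is therefore not stably null, and Proposition 5.1.1 gives an equilibrium of the diagram with atoms $E_i^{(n)}$. These equilibrium sets are compact, nonempty and nested. A point of their intersection is an equilibrium of the original diagram.

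Conversely, suppose the class lies in no $\mathfrak E_K$. For each $K$, choose a member and a tame behaviour containing it that is not $K$-essential. By Lemma 5.2.2, some finite list of these tame behaviours has a stably null smash product of projections. Proposition 5.1.1 gives a closed diagram on this list with no equilibrium. Replacing each tame behaviour by the member it contains cannot create one. ∎

### 5.3 The maximal theories

**Theorem 5.3.1.** *The classes $\mathfrak E_K$, for $K\in\mathcal K$, are pairwise incomparable, and they are exactly the maximal solvable classes. Each contains the realisable behaviours and is closed under sequential and tensor composition.*

*Proof.* Let $K\ne K'$. We first find a map $\varphi$ from a finite spectrum to $\mathbb S$ that is nonzero in $K$ and zero in $K'$.

If $K=H\mathbb Q$ and $K'=K(p,n)$, take $p:\mathbb S\to\mathbb S$.

If $K=K(p,n)$ with $n$ finite, take $F$ and $\nu$ from the periodicity theorem. The map $\nu$ is nilpotent in $H\mathbb F_p$ because $d>0$, and $F$ is acyclic rationally and at other primes. So we can replace $\nu$ by a power that vanishes in $K'$. Let $\varphi:\Sigma^dF\wedge F^\vee\to\mathbb S$ be its adjoint, where $F^\vee$ is the Spanier–Whitehead dual. By the Künneth isomorphism, $\varphi$ is nonzero in exactly the same theories as $\nu$.

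If $K=H\mathbb F_p$, the same theorem supplies a nonzero finite $p$-torsion $F$ with $K'_*F=0$. Take the adjoint of its identity.

Next we turn $\varphi$ into a behaviour. For large $m$, a suspension of $\varphi$ is represented by a map $\varphi:Z\to S^{m-1}$ of finite complexes. Use the type $(X,1)\to(Y,1)$ with $|X|=m+1$, for which $C=\Delta(X)$ and $L=\Delta(Y)^X$. Identify $S^{m-1}$ with $\partial C$, and take $\varphi$ semialgebraic. Choose $Y$ large enough that there is a semialgebraic embedding $\iota:Z\to L$. With origins in the interiors of $C$ and $L$, put
$$E=\{(t\varphi(z),\,t\iota(z)):z\in Z,\ 0\le t\le1\}.$$
This is a cone on $Z$ with base $\partial E$, and $p_E$ is the suspension of $\varphi$. So $E$ lies in $\mathfrak E_K$ and not in $\mathfrak E_{K'}$.

Incomparability and Theorem 5.2.3 identify the maximal classes. For the last claim, take any diagram built from $\mathfrak E_K$, fixed lenses and Bayesian agents. Its behaviour is closed, by Lemma 2.2.3 and compactness. Adjoining this behaviour to $\mathfrak E_K$ preserves solvability, since each use of it can be replaced by the diagram. By maximality it already lies in $\mathfrak E_K$. ∎

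For tame behaviours, membership of $\mathfrak E_{H\mathbb F_2}$ is the spanning property of [24]. That condition therefore cannot be weakened without losing existence. It is, however, only one of infinitely many conditions of which this is true.

**Example 5.3.2 (Two agents who cannot be combined).** In the setting of Example 4.4.2, the square-root agent $E_2$ is $H\mathbb Q$-essential. Let a second agent report the axis of $z$, and any axis if $z=0$:
$$E_{\mathrm{axis}}=\{((z,t),u^2):|u|=1,\ z\in\mathbb Ru\}.$$
This is a Möbius band times an interval. Its projection is a suspension of a map $\mathbb{RP}^2\to S^2$ of odd degree, so it is $H\mathbb F_2$-essential.

Each agent can therefore be used any number of times among Bayesian agents without losing existence. But stable maps $\mathbb{RP}^2\to S^2$ form the group $H^2(\mathbb{RP}^2;\mathbb Z)=\mathbb Z/2$, so $p_{E_2}\wedge p_{E_{\mathrm{axis}}}$ is stably null. Some game containing one copy of each, together with three Bayesian agents, has no equilibrium.

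**Example 5.3.3 (A safe agent who cannot be simulated).** The Atiyah–Hirzebruch spectral sequence of $\mathbb{CP}^2$ collapses for every $K\in\mathcal K$, since it is concentrated in even degrees. So $E_{\mathrm{Hopf}}$ lies in every $\mathfrak E_K$, and can be added to any solvable class. By Theorem 4.4.1, no finite Bayesian open game has its behaviour.

## 6 Conclusion

We close with the consequences for modelling and the limits of these results.

**Behavioural agents.** One map settles both questions about a tame component. If $p_E$ has a stable section, the component is indistinguishable at its interface from three Bayesian agents. If no smash power of $p_E$ is stably null, it can be used freely among Bayesian agents. Whether several components can be used together depends on whether one Morava K-theory detects them all.

**Computer support.** Theorem 4.3.1 shows that a tool could in principle compile specifications into games, or report that this is impossible. We have given no useful bound on its running time or on the size of the games. When $\dim C\le3$, the test reduces to a homology computation.

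**Other solution concepts and infinite types.** We have treated Bayesian Nash equilibrium and finite interfaces. Our probes work through moves that are never made, so refinements may constrain them differently. We do not address the synthesis problem for refinements or for non-finitary probability.
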